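\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section} \swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}

\title[Hypoelliptic Diffusions in Hilbert Spaces]{Hypoelliptic Diffusions in Hilbert Spaces: Densities, Smoothness and Ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove H\"ormander's theorem for semilinear stochastic partial differential equations with multiplicative noise whose linear part generates an arbitrary pseudo-contractive semigroup. The semigroup need be neither a group nor analytic, and the first variation need not be a bounded operator. The proof uses the method of the moving frame of Filipovi\'c, Tappe and Teichmann, together with an averaging lemma which takes the place of Norris' lemma. We obtain existence and smoothness of densities for finite dimensional projections. For dissipative equations with compact coefficients we also obtain the asymptotic strong Feller property. As an application, a damped sine-Gordon equation driven by one scalar Brownian motion has exactly one invariant measure.
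\end{abstract}

\maketitle

\section{Introduction}

A stochastic differential equation (SDE) can have a smooth law although its noise acts in only a few directions. The dynamics spreads the noise along the Lie brackets of the vector fields, and H\"ormander's theorem \cite{Hor,Mal} says that this is enough once the brackets span the state space. Now let $A$ generate a strongly continuous semigroup $S$ on a Hilbert space $H$, and consider the stochastic partial differential equation (SPDE)
\begin{equation}\label{spde}
dr_t=(Ar_t+\alpha(r_t))\,dt+\sum_{j=1}^d\sigma_j(r_t)\,dW^j_t,\qquad r_0=h_0 .
\end{equation}
Suppose that the brackets span a dense subspace of $H$. Do the finite dimensional projections of $r_T$ have smooth densities? If the equation is dissipative, does it have good ergodic properties?

Malliavin's proof factorizes the first variation as $J_{s,T}=J_{0,T}J_{0,s}^{-1}$, which is impossible if $S$ cannot be inverted. The existing general theorems therefore restrict the linear part, essentially to groups or to analytic semigroups. Shifts on a half line, equations with distributed delay and waves absorbed at the boundary belong in general to neither class. To the best of our knowledge the problem has remained open for such semigroups, and even for groups there was no general theorem on smoothness or on ergodicity.

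In this article we settle the problem for all pseudo-contractive semigroups, with smooth coefficients having bounded derivatives. There are three main results. First, the brackets lie in the closed range of the Malliavin derivative, so that projections have densities (Theorem \ref{thm-density}). For brackets among $\sigma_1,\dots,\sigma_d$ this needs no compatibility at all between the coefficients and the domain of $A$. Second, the densities are smooth under a quantitative bracket condition and some spatial regularity, with no moment hypothesis on the first variation (Theorem \ref{thm-smooth}). Third, for dissipative equations with compact coefficients the bracket condition leaves room for only finitely many ergodic measures, and for only one if some point is accessible (Theorem \ref{thm-ergodic}).

The idea is easily explained when $A=0$. Put $Z^V_s=J_{s,T}V(r_s)$ for a vector field $V$. The vectors $Z^{\sigma_j}_s$ span the range of the Malliavin derivative. If all $Z^V_s$ lie in this range, then so do the random linear combinations
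$$
\sum_k (W^i_{t_k}-W^i_{t_{k-1}})(Z^V_{t_k}-Z^V_{t_{k-1}}),
$$
and these converge to $\int Z_s^{[\sigma_i,V]}ds$. No inverse of $J$ occurs. What is needed is that $J_{s,t}$ differs from the identity by a term of Brownian size, and this fails as soon as $A$ is unbounded.

It becomes true again in the moving frame of Filipovi\'c, Tappe and Teichmann \cite{FTT}. There $S$ is dilated to a group $U$ on a larger space by the Sz\H{o}kefalvi-Nagy theorem, and the SPDE is pulled back by $U_{-t}$. Our argument thus has three steps:
\begin{itemize}
\item pass to the moving frame, where \eqref{spde} is an SDE with coefficients that are merely continuous in time;
\item recover the brackets of this SDE by averaging its increments;
\item project back to $H$, which removes the extra terms created by the dilation.
\end{itemize}
The use of dilations for stochastic convolutions goes back to Hausenblas and Seidler \cite{HS}. In \cite{FTT} the method serves for existence, stability and numerics, and densities are not considered.

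For groups, absolute continuity was proved by Baudoin and Teichmann \cite{BT}, for data in the domains of all powers of $A$. See \cite{FLT} for jumps, and \cite{Sha} for a variant built on a one-sided inverse of the first variation. For parabolic equations with additive noise we refer to \cite{MP,BM} and to the theory of Hairer and Mattingly \cite{HM06,HM11}, which includes ergodicity. Gerasimovi\v{c}s and Hairer \cite{GH} treat multiplicative noise and analytic semigroups by rough paths, and obtain smoothness under moment hypotheses on the solution and its Jacobian. These parabolic results admit unbounded nonlinearities, as in the Navier--Stokes equations, which ours do not. For damped waves, unique ergodicity is known when sufficiently many modes are forced by white noise \cite{Mar,GMR}, and for certain bounded noises \cite{LWXZZ}.

Several ingredients of our proofs have precedents. Detecting brackets through quadratic variations underlies Norris' lemma \cite{Nor} and its non-adapted versions \cite{MP,HP}. Time-irregular coefficients were treated in finite dimensions by Krylov \cite{Kry}. Our notion of a negligible term is modelled on L\^e's stochastic sewing lemma \cite{Le}. The regularized control in Section \ref{sec-ergodic} is that of \cite{HM06}, and combining a dense range with compactness is in the spirit of \cite{KNS,LWXZZ}.

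The article is arranged as follows. Section \ref{sec-exp} fixes a notation for small increments, and Section \ref{sec-SDE} contains the averaging argument for SDEs. Section \ref{sec-brackets} introduces brackets for SPDEs, to which Section \ref{sec-frame} transfers the argument by the moving frame. Densities are treated in Section \ref{sec-density}, invariant measures in Section \ref{sec-ergodic}, and the sine-Gordon equation in Section \ref{sec-SG}.

\section{Stochastic expansions in Hilbert spaces}\label{sec-exp}

\subsection{Setting and definitions}
We work on the canonical space of a $d$-dimensional Brownian motion $W$, with its completed filtration $(\cF_t)$. Hilbert spaces are real and separable. We fix $T>0$ and write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, where $p$ always ranges over $[2,\infty)$. For $0\le s<t\le T$ we abbreviate
$$
\tau=t-s,\qquad \Delta^j=W^j_t-W^j_s,\qquad \E_s=\E[\,\cdot\,|\,\cF_s].
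$$
A \emph{family} is a collection $\xi=(\xi_{s,t})_{s<t}$ of $\cF_t$-measurable random vectors with moments of all orders. We write $\xi=O(\tau^a)$ if $\|\xi_{s,t}\|_p\le C_p\tau^a$ for all $p$. We write $\xi=o(\tau^a)$ if
$$
\|\xi_{s,t}\|_p\le \tau^a m_p(\tau)\quad\text{for all $p$},
$$
with bounded increasing functions $m_p$ satisfying $m_p(0+)=0$.

Sections \ref{sec-exp}, \ref{sec-SDE} and \ref{sec-frame} have a second reading, which we call the \emph{H\"older reading}. In it, each symbol $o$ carries the extra requirement that $m_p(\tau)\le C_p\tau^\theta$ for some $\theta\in(0,1]$ independent of $p$. The proofs cover both readings.

\subsection{Negligible terms}

\begin{definition}
A family $\xi$ is {\rm negligible} if $\xi=o(\tau^{1/2})$ and $\E_s\xi=o(\tau)$. We write $\xi\approx\eta$ if $\xi-\eta$ is negligible.
\end{definition}

\begin{lemma}\label{lem-rules}
Let $Q$ be a family such that $Q_{s,t}$ is $\cF_s$-measurable.
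\begin{enumerate}
\item Every family of order $o(\tau)$ is negligible. In particular $\Delta^j\xi\approx0$ if $\xi\approx0$.
\item If $Q=o(1)$, then $Q\Delta^j\approx0$. If $Q=O(1)$, then $Q\Delta^i\Delta^j\approx\delta_{ij}\tau Q$.
\item If $Q$ is operator-valued with $\|Q\|=O(1)$ and $\xi\approx0$, then $Q\xi\approx0$.
\item If $(f_u)_{u\in[s,t]}$ is predictable and of order $o(1)$ uniformly in $u$, then $\int_s^tf_u\,du\approx0$ and $\int_s^tf_u\,dW^j_u\approx0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The norm bounds follow from the inequalities of H\"older and Burkholder. The terms $Q\Delta^j$, $Q(\Delta^i\Delta^j-\delta_{ij}\tau)$ and $\int f\,dW^j$ have conditional mean zero, and $\E_s[Q\xi]=Q\,\E_s\xi$.
\end{proof}

\section{Attainable processes for stochastic differential equations}\label{sec-SDE}

In this section we study a linear SDE on a Hilbert space $\cH$. It will later be the first variation equation in the moving frame.

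\begin{assumption}\label{ass-linear}
The following objects are given.
\begin{enumerate}
\item Processes $a,b^1,\dots,b^d$ in $L(\cH)$, bounded by a deterministic constant, such that $ay$ and $b^jy$ are predictable for each $y\in\cH$.
\item A linear space $\cD$ of adapted $\cH$-valued processes which is stable under $X\mapsto aX$ and $X\mapsto b^jX$. Each $X\in\cD$ is bounded in every $L^p$ and satisfies $X_t-X_s=o(1)$.
\item Jointly measurable random seminorms $|\cdot|_\beta$ on $\cH$, for $\beta\in(0,1]$, with $|y|_\beta\le C\|y\|$ for a deterministic constant $C$.
\end{enumerate}
\end{assumption}

The seminorms may depend on the whole Brownian path. For $\xi\in L^p(\cF_s;\cH)$ let $(\cJ_{s,t}\xi)_{t\ge s}$ be the solution of
\begin{equation}\label{linear}
dY_t=a_tY_t\,dt+\sum_jb^j_tY_t\,dW^j_t,\qquad Y_s=\xi .
\end{equation}
We regard $\cJ_{s,t}$ only as an operator between $L^p$-spaces. By uniqueness, $\cJ_{t,u}\cJ_{s,t}=\cJ_{s,u}$, and $\cJ_{s,t}$ commutes with multiplication by $\cF_s$-measurable scalars. Burkholder's inequality and Gronwall's lemma give
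\begin{equation}\label{J-bounds}
\|\cJ_{s,t}\xi\|_p\le C_p\|\xi\|_p,\qquad \|\cJ_{s,t}\xi-\xi\|_p\le C_p\tau^{1/2}\|\xi\|_p .
\end{equation}

\begin{lemma}\label{lem-linear}
Let Assumption \ref{ass-linear} hold.
\begin{enumerate}
\item If $t_0<\dots<t_n\le T$ and $\xi_k\in L^p(\cF_{t_k};\cH)$ with $\E_{t_{k-1}}\xi_k=0$, then
$$
\Big\|\sum_{k=1}^n\cJ_{t_k,T}\xi_k\Big\|_p\le C_p\Big(\sum_{k=1}^n\|\xi_k\|_p^2\Big)^{1/2}.
$$
\item For $X\in\cD$ we have $\cJ_{s,t}X_s\approx X_s+\tau a_sX_s+\sum_jb^j_sX_s\Delta^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The process $Y_t=\sum_{t_k\le t}\cJ_{t_k,t}\xi_k$ satisfies
$$
Y_t=\sum_{t_k\le t}\xi_k+\int_0^ta_uY_u\,du+\sum_j\int_0^tb^j_uY_u\,dW^j_u .
$$
The first term is a martingale. Burkholder's and Minkowski's inequalities bound its $L^p$-norm by the right-hand side in (1), and Gronwall's lemma proves (1).

For $u\in[s,t]$ we have
$$
b^j_u\cJ_{s,u}X_s-b^j_sX_s=b^j_u(\cJ_{s,u}X_s-X_u)+(b^j_uX_u-b^j_sX_s)=o(1),
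$$
and likewise for $a$. Thus (2) follows from Lemma \ref{lem-rules}(4).
\end{proof}

\begin{definition}
For a process $X\in\cD$ and a family $\xi$ we set
$$
N_{p,\beta}(X)=\sup_{t\in[0,T]}\big\|\,|\cJ_{t,T}X_t|_\beta\big\|_p,\qquad
N_{p,\beta}(\xi)=\sup_{s<t}\big\|\,|\cJ_{t,T}\xi_{s,t}|_\beta\big\|_p .
$$
The process or family is {\rm attainable} if $N_{p,\beta}\to0$ as $\beta\to0$, for every $p$. In the H\"older reading we require $N_{p,\beta}\le C_p\beta^\kappa$ for some $\kappa>0$ independent of $p$.
\end{definition}

Attainable families form a linear space. By the Cauchy--Schwarz inequality this space is stable under multiplication by $\Delta^j$. If $X$ is an attainable process, then $X_t$ and $\cJ_{s,t}X_s$ are attainable families. The next lemma leads back from families to processes.

\begin{lemma}\label{lem-average}
Let $Y\in\cD$. If some attainable family $\xi$ satisfies $\xi\approx\tau Y_s$, then $Y$ is attainable.
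\end{lemma}

\begin{proof}
Fix $u\in[0,T]$, $\delta\in(0,T]$ and $n\in\mathbb N$. Choose an interval $[t_0,t_n]\subset[0,T]$ of length $\delta$ which contains $u$, and let $t_k=t_0+k\delta/n$. With $\eta=\xi-\tau Y_s$ we have
\begin{equation}\label{average}
\frac1\delta\sum_{k=1}^n\cJ_{t_k,T}\xi_{t_{k-1},t_k}
=\frac1n\sum_{k=1}^n\cJ_{t_k,T}Y_{t_{k-1}}+\frac1\delta\sum_{k=1}^n\cJ_{t_k,T}\eta_{t_{k-1},t_k}.
\end{equation}
Let $m_p(\tau)\ge\tau^{1/2}$ be a common modulus for $Y_t-Y_s$ and for the two bounds on $\eta$. By \eqref{J-bounds}, each $\cJ_{t_k,T}Y_{t_{k-1}}$, and also $\cJ_{u,T}Y_u$, is within $C_pm_p(\delta)$ of $\cJ_{t_n,T}Y_{t_0}$ in $L^p$.

In the last sum of \eqref{average} we split each $\eta_{t_{k-1},t_k}$ into its conditional mean and a centered part. The means contribute at most $C_pm_p(\delta/n)$. By Lemma \ref{lem-linear}(1), the centered parts contribute at most $C_p\delta^{-1/2}m_p(\delta/n)$. Applying $|\cdot|_\beta$ to \eqref{average} therefore gives
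$$
N_{p,\beta}(Y)\le\frac n\delta N_{p,\beta}(\xi)+C_p\big(m_p(\delta)+\delta^{-1/2}m_p(\delta/n)\big).
$$
Let first $\beta\to0$, then $n\to\infty$, then $\delta\to0$.

In the H\"older reading, the choice $\delta=Tn^{-\theta}$ yields the bound $C_p(n^2\beta^\kappa+n^{-\theta^2/2})$, and we take $n=\lceil\beta^{-\kappa/3}\rceil$.
\end{proof}

\begin{proposition}\label{prop-SDE}
Let Assumption \ref{ass-linear} hold. Let $X,X^0,\dots,X^d\in\cD$, where $X$ is attainable, and suppose that
\begin{equation}\label{X-expansion}
X_t\approx X_s+Q+\tau X^0_s+\sum_jX^j_s\Delta^j
\end{equation}
for a family $Q=o(1)$ such that $Q_{s,t}$ is $\cF_s$-measurable.
\begin{enumerate}
\item The processes $Y^i=X^i-b^iX$, $i=1,\dots,d$, are attainable.
\item If $Q$ is attainable, then so is $Y^0=X^0-aX-\sum_jb^jY^j$.
\end{enumerate}
\end{proposition}

\begin{proof}
The family $\xi=X_t-\cJ_{s,t}X_s$ is attainable, and by Lemma \ref{lem-linear}(2)
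$$
\xi\approx Q+\tau(X^0_s-a_sX_s)+\sum_jY^j_s\Delta^j .
$$
Lemma \ref{lem-rules} gives $\Delta^i\xi\approx\tau Y^i_s$, so (1) follows from Lemma \ref{lem-average}.

In the same way we obtain $\Delta^j\cJ_{s,t}Y^j_s\approx Y^j_s\Delta^j+\tau b^j_sY^j_s$. Hence
$$
\xi-Q-\sum_j\Delta^j\cJ_{s,t}Y^j_s\approx\tau Y^0_s .
$$
The left-hand side is attainable by (1) and the hypothesis on $Q$. Lemma \ref{lem-average} proves (2).
\end{proof}

\section{Lie brackets for stochastic partial differential equations}\label{sec-brackets}

We now return to \eqref{spde}. Recall that $S$ is \emph{pseudo-contractive} if $\|S_t\|\le e^{\omega t}$ for some $\omega\in\R$. Brackets with the drift may lose spatial regularity, so we allow for a scale of spaces. The symbol $D$ denotes the Fr\'echet derivative.

\begin{assumption}\label{ass-main}
There are continuously embedded Hilbert spaces $H=H_0\supset H_1\supset\cdots$, not necessarily distinct, such that $H_\infty=\bigcap_kH_k$ is dense in each of them and contains $h_0$. For every $k$:
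\begin{enumerate}
\item $S$ restricts to a pseudo-contractive $C_0$-semigroup on $H_k$;
\item $\alpha,\sigma_1,\dots,\sigma_d$ restrict to smooth maps $H_k\to H_k$ whose derivatives of every order $\ge1$ are bounded.
\end{enumerate}
\end{assumption}

The next assumption is used only for quantitative statements.

\begin{assumption}\label{ass-holder}
For every $k$ there are $C_k,\theta_k>0$ such that $\|S_uh-h\|_{H_k}\le C_ku^{\theta_k}\|h\|_{H_{k+1}}$ for $u\in[0,1]$ and $h\in H_{k+1}$.
\end{assumption}

By \cite[Thm.~8.8]{FTT} and its $L^p$-version, applied in each $H_k$, equation \eqref{spde} has a unique mild solution $r$. It takes values in $H_\infty$, and $t\mapsto r_t$ is continuous in $L^p(\Omega;H_k)$ for all $p$ and $k$.

Let $\cP$ be the space of maps $V:H_\infty\to H_\infty$ with the following property. For each $l$ there is $k\ge l$ such that $V$ extends to a smooth map $H_k\to H_l$ which, together with each of its derivatives, grows at most polynomially. For $V,V'\in\cP$ the field $DV\,V'$ lies in $\cP$, and we put
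$$
[V',V]=DV\,V'-DV'\,V .
$$

\begin{definition}
A field $V\in\cP$ is {\rm $A$-differentiable} if there is $V^A\in\cP$ with
\begin{equation}\label{A-diff}
V(S_th)=S_tV(h)+\int_0^tS_{t-u}V^A(S_uh)\,du,\qquad h\in H_\infty,\ t\ge0 .
\end{equation}
In this case we write $[V_0,V]=V^A+[\sigma_0,V]$, where $\sigma_0=\alpha-\frac12\sum_jD\sigma_j\,\sigma_j$.
\end{definition}

The symbol $V_0$ stands for the Stratonovich drift $A+\sigma_0$.

\begin{example}\label{ex-scales}
The two basic scales are the following.
\begin{enumerate}
\item Let $H_k=\cD(A^k)$, as in \cite{BT}. Then Assumption \ref{ass-holder} holds, and every $V\in\cP$ is $A$-differentiable with $V^A=[A,V]$.
\item Let $H_k=H$ for all $k$. Then $V$ is $A$-differentiable if it maps $\cD(A)$ into itself and $h\mapsto DV(h)Ah-AV(h)$ extends to an element $V^A$ of $\cP$.
\end{enumerate}
In both cases \eqref{A-diff} follows by differentiating $u\mapsto S_{t-u}V(S_uh)$. In the second case one does this for $h\in\cD(A)$ and extends by density.
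\end{example}

\begin{definition}
We denote by $\cV$ the smallest linear subspace of $\cP$ which contains $\sigma_1,\dots,\sigma_d$, is stable under $V\mapsto[\sigma_j,V]$ for $j=1,\dots,d$, and contains $[V_0,V]$ for each of its $A$-differentiable elements $V$. The {\rm bracket condition} holds at $h\in H_\infty$ if $\cV(h)=\{V(h):V\in\cV\}$ is dense in $H$.
\end{definition}

Being an increasing union of finite dimensional spaces, $\cV$ is spanned by countably many fields.

\section{Lie brackets in the moving frame}\label{sec-frame}

Throughout this section Assumption \ref{ass-main} is in force. For the H\"older reading we add Assumption \ref{ass-holder}.

By the Sz\H{o}kefalvi-Nagy theorem (see \cite[Thm.~I.8.1]{Nagy} and \cite[Prop.~8.7]{FTT}) there are a Hilbert space $\cH$, an isometry $\ell:H\to\cH$ and a $C_0$-group $U$ on $\cH$ such that each $e^{-\omega t}U_t$ is orthogonal and, with $\pi=\ell^*$,
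\begin{equation}\label{dilation}
\pi U_t\ell=S_t,\qquad t\ge0 .
\end{equation}
By \cite[Thm.~8.8]{FTT} we have $r_t=\pi U_tR_t$, where $R$ solves the SDE
\begin{equation}\label{sde}
dR_t=U_{-t}\ell\alpha(\pi U_tR_t)\,dt+\sum_jU_{-t}\ell\sigma_j(\pi U_tR_t)\,dW^j_t,\qquad R_0=\ell h_0 .
\end{equation}
Its first variation equation is \eqref{linear} with
$$
a_t=U_{-t}\ell D\alpha(r_t)\pi U_t,\qquad b^j_t=U_{-t}\ell D\sigma_j(r_t)\pi U_t .
$$
By \eqref{dilation}, the process $J_{s,t}\xi=\pi U_t\cJ_{s,t}U_{-s}\ell\xi$ is the mild solution of the linearization of \eqref{spde}, started from $\xi$ at time $s$.

\begin{remark}
In general $J_{s,t}$ is not a random bounded operator, even for an orthogonal group and $d=1$. On pairs of complex square summable sequences take $A(x,y)=(0,(iky_k)_{k\ge1})$, $\alpha=0$ and $\sigma_1(x,y)=(0,x)$, and let $T$ be the period of $S$. Then $J_{0,T}(x,0)=(x,(g_kx_k)_k)$, where the $g_k=\int_0^Te^{-iks}dW_s$ are independent Gaussian variables of equal variance. This sequence is almost surely unbounded. A pathwise analysis of the first variation is therefore not available in our generality.
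\end{remark}

The coefficients of \eqref{sde} are jointly continuous and smooth in the state, with bounded derivatives. We use the following standard facts about such SDEs; see \cite[Sec.~2]{KS} and \cite[Sec.~2.2]{Nua}, whose Picard iteration does not depend on the dimension of the state space. The variable $R_T$ belongs to $\mathbb D^\infty(\cH)$, and its Malliavin derivative at time $s$ in direction $j$ is $\cJ_{s,T}U_{-s}\ell\sigma_j(r_s)$. The map $h_0\mapsto R_T$ is continuously differentiable into $L^p$, with derivative $v\mapsto\cJ_{0,T}\ell v\in\mathbb D^\infty(\cH)$. Higher derivatives solve the formally differentiated equations.

Consequently $r_T\in\mathbb D^\infty(H)$, and its Malliavin derivative is the random Hilbert--Schmidt operator
$$
G:L^2([0,T];\R^d)\to H,\qquad Gu=\sum_j\int_0^Tu^j_s\,J_{s,T}\sigma_j(r_s)\,ds .
$$
We put $M=GG^*$ and, for $z\in H$,
$$
\Lambda_\beta=\beta(\beta+M)^{-1},\qquad [z]_\beta=\langle z,\Lambda_\beta z\rangle^{1/2}.
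$$
The spectral theorem gives
\begin{equation}\label{seminorm}
\|\Lambda_\beta z\|\le[z]_\beta\le\|z\|,\qquad [Gu]_\beta\le\beta^{1/2}\|u\|,\qquad
[z]_\beta\downarrow\operatorname{dist}(z,\operatorname{ran}G)\ \text{ as }\beta\downarrow0 .
\end{equation}
We shall apply Section \ref{sec-SDE} with
$$
|y|_\beta=[\pi U_Ty]_\beta,\qquad \cD=\{\widetilde V:V\in\cP\},\qquad\text{where }\widetilde V_t=U_{-t}\ell V(r_t).
$$

\begin{lemma}\label{lem-regular}
For $V\in\cP$ and every $l$, the families $V(r_t)-V(r_s)$, $V(S_\tau r_s)-V(r_s)$ and $(S_\tau-I)V(r_s)$ are $o(1)$ in $H_l$, and $(U_\tau-I)\ell V(r_s)=o(1)$ in $\cH$. Moreover, Assumption \ref{ass-linear} is satisfied.
\end{lemma}

\begin{proof}
The set $\{V(r_s):s\le T\}$ is compact in $L^p(\Omega;H_l)$, so strong continuity gives $(S_\tau-I)V(r_s)=o(1)$. In the H\"older reading this follows instead from Assumption \ref{ass-holder} and the moment bounds in $H_{l+1}$.

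In particular $S_\tau r_s-r_s=o(1)$ in every $H_k$. The mild formula gives $r_t-S_\tau r_s=O(\tau^{1/2})$. Since $DV$ grows polynomially, the first two families are $o(1)$ as well. The claim about $U$ follows from
$$
\|e^{-\omega\tau}U_\tau\ell x-\ell x\|^2=2\langle x-e^{-\omega\tau}S_\tau x,x\rangle,\qquad x\in H .
$$
Together these bounds give $\widetilde V_t-\widetilde V_s=o(1)$. Finally, since $\pi\ell=I$, the processes $a\widetilde V$ and $b^j\widetilde V$ correspond to the fields $D\alpha\,V$ and $D\sigma_j\,V$, which lie in $\cP$.
\end{proof}

\begin{lemma}\label{lem-taylor}
For $V\in\cP$ put $V^j=DV\sigma_j$ and $V^0=DV\alpha+\frac12\sum_jD^2V(\sigma_j,\sigma_j)$. Then
$$
\widetilde V_t\approx U_{-t}\ell V(S_\tau r_s)+\tau\widetilde{V^0}_s+\sum_j\widetilde{V^j}_s\Delta^j .
$$
\end{lemma}

\begin{proof}
Choose $k$ such that $V:H_k\to H$ is smooth with polynomial bounds. Put $x=S_\tau r_s$ and $\eta=r_t-x$. The mild formula and Lemmas \ref{lem-regular} and \ref{lem-rules}(4) show that, in $H_k$,
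$$
\eta\approx\tau\alpha(r_s)+\sum_j\sigma_j(r_s)\Delta^j .
$$
By Taylor's formula,
$$
V(r_t)=V(x)+DV(x)\eta+\tfrac12D^2V(x)(\eta,\eta)+O(\tau^{3/2}).
$$
The operators $DV(x)$ and $D^2V(x)$ are $\cF_s$-measurable, and in norm they differ by $o(1)$ from their values at $r_s$. Lemma \ref{lem-rules} thus yields
$$
V(r_t)\approx V(x)+\tau V^0(r_s)+\sum_jV^j(r_s)\Delta^j .
$$
Now apply $U_{-t}\ell$. By Lemma \ref{lem-regular}, replacing $U_{-t}$ by $U_{-s}$ in the last two terms causes a negligible error.
\end{proof}

\begin{theorem}\label{thm-main}
Let Assumption \ref{ass-main} hold, and let $V\in\cV$. Then for every $p$
$$
\sup_{s\in[0,T]}\big\|\,[J_{s,T}V(r_s)]_\beta\big\|_p\to0\qquad\text{as }\beta\to0 .
$$
If Assumption \ref{ass-holder} holds as well, then this quantity is at most $C_p\beta^\kappa$, where $\kappa>0$ does not depend on $p$.
\end{theorem}

\begin{proof}
The assertion is that $\widetilde V$ is attainable. The fields $V\in\cP$ with this property form a linear space. We check that it has the three properties which define $\cV$.

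First let $V=\sigma_i$, and put $\xi_{s,t}=\int_s^t\cJ_{u,t}\widetilde V_u\,du$. Then $\xi=\tau\widetilde V_s+o(\tau)$ and $\pi U_T\cJ_{t,T}\xi_{s,t}=G(1_{[s,t]}e_i)$, where $e_i$ is the $i$-th unit vector. By \eqref{seminorm}, $N_{p,\beta}(\xi)\le(\beta T)^{1/2}$. Hence $\widetilde V$ is attainable by Lemma \ref{lem-average}.

Next let $\widetilde V$ be attainable. By Lemma \ref{lem-taylor}, the expansion \eqref{X-expansion} holds with $X=\widetilde V$, $X^j=\widetilde{V^j}$ for $j=0,\dots,d$, and
$$
Q=U_{-t}\ell V(S_\tau r_s)-U_{-s}\ell V(r_s).
$$
This family is $\cF_s$-measurable, and it is $o(1)$ by Lemma \ref{lem-regular}. The process $X^i-b^iX$ corresponds to the field $[\sigma_i,V]$, and it is attainable by Proposition \ref{prop-SDE}(1).

Finally suppose in addition that $V$ is $A$-differentiable. By \eqref{A-diff} and Lemma \ref{lem-regular},
$$
Q=Q'+\tau\widetilde{V^A}_s+o(\tau),\qquad Q'=(U_{-t}\ell S_\tau-U_{-s}\ell)V(r_s)=o(1).
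$$
So \eqref{X-expansion} also holds with $Q'$ in place of $Q$ and with $V^0+V^A$ in place of $V^0$. The term $Q'$ is invisible in $H$ after time $t$. Indeed, \eqref{dilation} gives
$$
\pi U_uQ'_{s,t}=(S_{u-t}S_\tau-S_{u-s})V(r_s)=0,\qquad u\ge t .
$$
Therefore $a_u$ and $b^j_u$ annihilate $Q'_{s,t}$ for $u\ge t$. It follows that $\cJ_{t,T}Q'_{s,t}=Q'_{s,t}$ and $N_{p,\beta}(Q')=0$. By Proposition \ref{prop-SDE}(2), the process corresponding to
\begin{equation}\label{drift-field}
V^A+[\alpha,V]+\sum_j\Big(\tfrac12D^2V(\sigma_j,\sigma_j)-D\sigma_j[\sigma_j,V]\Big)
\end{equation}
is attainable. The product rule gives
$$
D^2V(\sigma_j,\sigma_j)-2D\sigma_j[\sigma_j,V]=[\sigma_j,[\sigma_j,V]]-[D\sigma_j\,\sigma_j,V].
$$
Thus \eqref{drift-field} equals $[V_0,V]+\frac12\sum_j[\sigma_j,[\sigma_j,V]]$. The double brackets are covered by the previous step, and so $[V_0,V]$ has the required property.
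\end{proof}

\section{Existence and smoothness of densities}\label{sec-density}

Let $\Pi:H\to\R^n$ be a continuous linear surjection. The Malliavin matrix of $\Pi r_T$ is $\Pi M\Pi^*$. We use two classical criteria \cite[Sec.~2.1]{Nua}. A random vector in $\mathbb D^\infty$ has a density if its Malliavin matrix is almost surely invertible. The density is smooth if the inverse matrix has moments of all orders.

\begin{theorem}\label{thm-density}
Let Assumption \ref{ass-main} hold. Then almost surely $\cV(r_T)\subset\overline{\operatorname{ran}G}$. If $\Pi\cV(r_T)=\R^n$ almost surely, then $\Pi r_T$ has a density. In particular, if the bracket condition holds at every point of $H_\infty$, then $G$ has dense range almost surely, and $\Pi r_T$ has a density for every $\Pi$.
\end{theorem}

\begin{proof}
Theorem \ref{thm-main} with $s=T$ and \eqref{seminorm} show that $\operatorname{dist}(V(r_T),\operatorname{ran}G)=0$ almost surely, for each $V$ in a countable spanning set of $\cV$. If $\Pi\cV(r_T)=\R^n$, then $\Pi G$ has dense range in $\R^n$. It is therefore onto, and $\Pi M\Pi^*$ is invertible.
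\end{proof}

\begin{theorem}\label{thm-smooth}
Let Assumptions \ref{ass-main} and \ref{ass-holder} hold. Let $\Gamma$ be a nonempty set of unit vectors in $H$, let $V_1,\dots,V_m\in\cV$, and suppose that
$$
\lambda=\inf_{\phi\in\Gamma}\sum_{i=1}^m\langle\phi,V_i(r_T)\rangle^2
$$
has negative moments of all orders. Then so has $\inf_{\phi\in\Gamma}\langle\phi,M\phi\rangle$. If $\Gamma$ contains the unit sphere of $\operatorname{ran}\Pi^*$, then $\Pi r_T$ has a $C^\infty$-density.
\end{theorem}

\begin{proof}
For $z\in H$ the Cauchy--Schwarz inequality gives
$$
\langle\phi,z\rangle^2\le[z]_\beta^2\,\langle\phi,\Lambda_\beta^{-1}\phi\rangle=[z]_\beta^2\big(\|\phi\|^2+\beta^{-1}\langle\phi,M\phi\rangle\big).
$$
If $\langle\phi,M\phi\rangle<\beta$ for some $\phi\in\Gamma$, then it follows that $\lambda\le2\sum_i[V_i(r_T)]_\beta^2$. By Markov's inequality and Theorem \ref{thm-main},
$$
\mathbb P\Big(\inf_{\phi\in\Gamma}\langle\phi,M\phi\rangle<\beta\Big)
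\le\E\Big[\Big(2\lambda^{-1}\sum_i[V_i(r_T)]_\beta^2\Big)^p\Big]\le C_p\beta^{2\kappa p}
$$
for all $p$. This proves the first assertion, and the second follows from the smoothness criterion.
\end{proof}

\begin{remark}
The hypothesis on $\lambda$ holds if $\sum_i\langle\phi,V_i(h)\rangle^2\ge c(1+\|h\|_{H_k})^{-q}$ on $\Gamma\times H_\infty$ for some $c,q>0$ and some $k$. The set $\Gamma$ need not be finite dimensional. For instance, it may consist of the unit vectors in one of the cones $\{\|\Pi\phi\|\ge\varepsilon\|\phi\|\}$ used in \cite{HM11}.
\end{remark}

So far the brackets were evaluated at the end point. For surjective semigroups, such as shifts on exponentially weighted spaces of forward curves, it can be enough to evaluate them at the starting point, as \cite{BT} do for groups. Here we exploit the invertibility of the first variation in the moving frame.

\begin{theorem}\label{thm-start}
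Let Assumption \ref{ass-main} hold. Suppose that every $S_t$ is onto $H$, and that the operators $D\sigma_j(h)$, $h\in H$, are bounded in Hilbert--Schmidt norm. If the bracket condition holds at $h_0$, then $G$ has dense range almost surely, and $\Pi r_T$ has a density for every $\Pi$.
\end{theorem}

\begin{proof}
Let $E_t=I+\int_0^ta_uE_u\,du$, solved path by path. Both $E$ and $E^{-1}$ are norm continuous and bounded by a deterministic constant. Hence $c^j=E^{-1}b^jE$ is bounded in Hilbert--Schmidt norm. In the space of Hilbert--Schmidt operators we solve
$$
dL=\sum_jc^j(I+L)\,dW^j,\qquad dL'=(I+L')\sum_j\big((c^j)^2dt-c^j\,dW^j\big),
$$
with $L_0=L'_0=0$. It\^o's formula gives $(I+L')(I+L)=I$. Since $L_t$ is compact, $I+L_t$ is invertible. Thus $\Phi=E(I+L)$ is a norm continuous process of invertible operators, and $\cJ_{s,t}\xi=\Phi_t\Phi_s^{-1}\xi$ by uniqueness for \eqref{linear}.

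It follows that $J_{s,t}$ is now given by a bounded operator, with
$$
J_{s,t}-S_{t-s}=\pi U_t(\Phi_t\Phi_s^{-1}-I)U_{-s}\ell .
$$
Almost surely, the norm of this difference tends to zero as $t-s\to0$, uniformly in $s$.

As $S_T$ is onto and $S_T^*=S_{T-u}^*S_u^*$, there is $c>0$ with $\|S_u^*\phi\|\ge c\|\phi\|$ for all $u\le T$. So on every sufficiently fine dyadic partition of $[0,T]$, all the operators $J_{t_{k-1},t_k}$ are onto. Their product is $J_{0,T}$, by uniqueness of mild solutions, and it is onto as well. By Theorem \ref{thm-main} with $s=0$, the closure of $\operatorname{ran}G$ contains $J_{0,T}\cV(h_0)$, which is dense.
\end{proof}

\section{Ergodicity of stochastic partial differential equations}\label{sec-ergodic}

In this section $H_k=H$ for all $k$. We write $r^h$ for the solution started at $h$, and $P_tf(h)=\E f(r^h_t)$. This Feller semigroup preserves the space $C^1_b$ of bounded $C^1$-functions with bounded derivative, and $DP_tf(h)v=\E[Df(r^h_t)J^h_{0,t}v]$.

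\begin{assumption}\label{ass-diss}
We have $\|S_t\|\le e^{-\gamma t}$ for some $\gamma>0$. There is a compact operator $K$ from $H$ into a Hilbert space such that every $F\in\{\alpha,\sigma_1,\dots,\sigma_d\}$ is bounded and satisfies
$$
\|DF(h)v\|\le\|Kv\|,\qquad\|D^2F(h)(v,v')\|\le\|Kv\|\,\|v'\|,\qquad h,v,v'\in H .
$$
\end{assumption}

No smallness of $K$ relative to $\gamma$ is required. From now on $T=1$ and $J^h=J^h_{0,1}$. A superscript $h$ indicates the starting point.

\begin{lemma}\label{lem-dini}
Let Assumptions \ref{ass-main} and \ref{ass-diss} hold, and let the bracket condition hold at every point of $H$. Then, for every $\rho>0$,
$$
\lim_{\beta\to0}\ \sup_{\|h\|\le\rho,\ \|v\|\le1}\big\|\Lambda^h_\beta(J^hv-S_1v)\big\|_2=0 .
$$
\end{lemma}

\begin{proof}
Put $\Psi_\beta(h,v)=\E\langle z,\Lambda^h_\beta z\rangle$, where $z=J^hv-S_1v$. By Theorem \ref{thm-density} and \eqref{seminorm}, $\Psi_\beta$ decreases to zero pointwise as $\beta\downarrow0$. Closed balls are compact and metrizable in the weak topology. By Dini's theorem and \eqref{seminorm}, it therefore suffices to show that $\Psi_\beta$ is weakly sequentially continuous.

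Let $h_n\rightharpoonup h$ and $v_n\rightharpoonup v$. Then $KS_t(h_n-h)$ and $KS_t(v_n-v)$ tend to zero for each $t$, boundedly on $[0,1]$. Since $\|F(x)-F(y)\|\le\|K(x-y)\|$, the difference $\zeta^n_t=r^{h_n}_t-r^h_t-S_t(h_n-h)$ satisfies
$$
\|\zeta^n_t\|_4^2\le C\int_0^t\big(\|KS_u(h_n-h)\|^2+\|\zeta^n_u\|_4^2\big)\,du .
$$
By Gronwall's lemma, $\varepsilon_n(t)=\|K(r^{h_n}_t-r^h_t)\|_4$ tends to zero for each $t$, boundedly on $[0,1]$.

For the linearized equation we use
$$
\|DF(x)y-DF(x')y'\|\le\|K(y-y')\|+\|K(x-x')\|\,\|y'\| .
$$
For $\xi_n,\xi\in L^4(\cF_s;H)$, Gronwall's lemma then gives
$$
\big\|J^{h_n}_{s,1}\xi_n-J^h_{s,1}\xi-S_{1-s}(\xi_n-\xi)\big\|_2^2
\le C\int_s^1\big(\|KS_{u-s}(\xi_n-\xi)\|_2^2+\varepsilon_n(u)^2\|\xi\|_4^2\big)\,du .
$$
With $s=0$, $\xi_n=v_n$ and $\xi=v$ we obtain $J^{h_n}v_n-S_1v_n\to J^hv-S_1v$ in $L^2$. Next take $\xi_n=\sigma_j(r^{h_n}_s)$ and $\xi=\sigma_j(r^h_s)$, so that $\|\xi_n-\xi\|_2\le\varepsilon_n(s)$. Integrating over $s$ shows that $G^{h_n}\to G^h$ in mean square for the Hilbert--Schmidt norm. Since $\Lambda_\beta$ is a contraction which depends continuously on $G$, we conclude that $\Psi_\beta(h_n,v_n)\to\Psi_\beta(h,v)$.
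\end{proof}

\begin{proposition}\label{prop-gradient}
Under the hypotheses of Lemma \ref{lem-dini} there are $C,q>0$ such that, for all $f\in C^1_b$, $h\in H$ and $t\ge0$,
\begin{equation}\label{gradient}
\|DP_tf(h)\|\le C(1+\|h\|)^q\big(\|f\|_\infty+e^{-\gamma t/3}\|Df\|_\infty\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\|v\|\le1$. There are constants $C_0$ and $c_q$, independent of $h$ and $v$, with $\|J^hv\|_2\le C_0$ and $\|r^h_1-S_1h\|_{2q}\le c_q$. For the weight $w(h)=(b+\|h\|)^q$ this gives
$$
\|w(r^h_1)\|_2\le(b+c_q+e^{-\gamma}\|h\|)^q .
$$
We now fix four constants in turn.
\begin{itemize}
\item Choose $q\ge1$ with $C_0e^{-q\gamma}<e^{-\gamma/3}$.
\item Choose $b\ge1$ with $(1+c_q/b)^q\le e^{\gamma/3}$. Then $\|w(r_1^h)\|_2\le e^{\gamma/3}w(h)$ for all $h$.
\item Choose $\rho$ such that $C_0\|w(r_1^h)\|_2\le e^{-\gamma/3}w(h)$ for $\|h\|>\rho$.
\item By Lemma \ref{lem-dini} and $\|S_1\|\le e^{-\gamma}$, choose $\beta$ such that $\|\Lambda^h_\beta J^hv\|_2\le e^{-2\gamma/3}$ for $\|h\|\le\rho$.
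\end{itemize}
Both for $\|h\|\le\rho$ and for $\|h\|>\rho$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{contraction}
\E\big[w(r^h_1)\,\|\Lambda^h_\beta J^hv\|\big]\le e^{-\gamma/3}w(h).
\end{equation}

Following \cite{HM06}, we put $u=G^*(\beta+M)^{-1}J^hv$, so that $J^hv=Gu+\Lambda_\beta J^hv$. The Malliavin derivatives of $G$ and $J^hv$ solve linear equations. Their data are products of first derivatives of the solution with derivatives of the coefficients. As the $\sigma_j$ are bounded, it follows that $G$ and $J^hv$ are bounded in $\mathbb D^{1,4}$, uniformly in $h$ and $v$. The map $(G,z)\mapsto G^*(\beta+GG^*)^{-1}z$ is $C^1$, with derivative bounded by $C_\beta(1+\|z\|)$. Hence $u$ is uniformly bounded in $\mathbb D^{1,2}$, and its Skorokhod integral $\delta(u)$ is uniformly bounded in $L^2$. Integration by parts gives
$$
DP_1f(h)v=\E[f(r^h_1)\,\delta(u)]+\E[Df(r^h_1)\Lambda^h_\beta J^hv].
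$$
With $\|Df\|_w=\sup_h\|Df(h)\|/w(h)$, we deduce from \eqref{contraction} that
$$
\|DP_1f\|_w\le C\|f\|_\infty+e^{-\gamma/3}\|Df\|_w .
$$
Iteration proves \eqref{gradient} for integer $t$. For general $t$ we use in addition that $\|DP_sf\|_\infty\le C\|Df\|_\infty$ for $s\le1$.
\end{proof}

Estimate \eqref{gradient} implies the asymptotic strong Feller property \cite[Prop.~3.12]{HM06}. We call $h_*\in H$ \emph{accessible} if for all $h\in H$ and $\varepsilon>0$ there is a rational $t>0$ with $\mathbb P(\|r^h_t-h_*\|<\varepsilon)>0$.

\begin{theorem}\label{thm-ergodic}
Let Assumption \ref{ass-main} with $H_k=H$ and Assumption \ref{ass-diss} hold, and let the bracket condition hold at every point of $H$. Then \eqref{spde} has at least one and at most finitely many ergodic invariant probability measures, and their supports are pairwise disjoint. If there is an accessible point, then there is exactly one invariant probability measure.
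\end{theorem}

\begin{proof}
Let $r$ start either at zero or in an invariant law. Since the coefficients are bounded, $\|r_t-S_tr_0\|_2\le C$ for all $t$. Letting $t\to\infty$ shows that invariant laws have second moment at most $C^2$. Thus $\|r_t\|_2\le C$ in both cases.

Let $\Pi_n\uparrow I$ be orthogonal projections of finite rank. Each coefficient $F$ maps bounded sets into relatively compact sets. Hence, for every $u\ge0$, we have $\|(I-\Pi_n)S_uF(r_s)\|_2\to0$, uniformly in $s$ and in the initial law. This quantity is also bounded by $Ce^{-\gamma u}$. The mild formula and dominated convergence give
$$
\|(I-\Pi_n)(r_t-S_tr_0)\|_2\to0
$$
uniformly in $t$ and in the initial law. So the laws of $r^0_t$, $t\ge0$, are tight, and the Krylov--Bogolyubov theorem provides an invariant measure. Letting $t\to\infty$, we also see that the set of all invariant measures is tight. In particular, one compact set $B$ meets all their supports.

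Let $\mu\ne\nu$ be ergodic, let $x\in\operatorname{supp}\mu$ and $y\in\operatorname{supp}\nu$, and let $f\in C^1_b$. The means $t^{-1}\int_0^tP_sf\,ds$ converge $\mu$-almost everywhere to $\mu(f)$. By \eqref{gradient} they are uniformly Lipschitz on balls, so they converge to $\mu(f)$ at $x$. Likewise they converge to $\nu(f)$ at $y$. Using \eqref{gradient} again,
$$
|\mu(f)-\nu(f)|\le C(1+\|x\|+\|y\|)^q\,\|f\|_\infty\|x-y\| .
$$
Distinct ergodic measures are mutually singular, so the supremum of the left-hand side over $\|f\|_\infty\le1$ equals $2$. Hence the supports are disjoint, and their intersections with $B$ are uniformly separated. This leaves only finitely many ergodic measures.

An accessible point lies in the support of every invariant measure. The last assertion thus follows from the ergodic decomposition.
\end{proof}

\section{The damped sine-Gordon equation with one Brownian motion}\label{sec-SG}

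Let $\nu>0$, $\lambda\ne0$ and $\chi(x)=2-3x^2+2x^3$. We only use that $\chi\ge1$ is smooth on $[0,1]$, that $\chi'<0$ on $(0,1)$, and that $\chi'(0)=\chi'(1)=0$. On the interval $(0,1)$, with Neumann boundary conditions, we consider
\begin{equation}\label{SG}
u_{tt}+\nu u_t-u_{xx}+u+\lambda\sin u=\chi\,\dot W .
\end{equation}
This is \eqref{spde} on the product $H=W^{1,2}\times L^2$, with $d=1$ and
$$
A(u,v)=(v,u_{xx}-u-\nu v),\qquad\alpha(u,v)=(0,-\lambda\sin u),\qquad\sigma_1=(0,\chi).
$$
For small $\varepsilon>0$ we use the equivalent squared norm $\|u\|_{W^{1,2}}^2+\|v\|_{L^2}^2+2\varepsilon\langle u,v\rangle_{L^2}$. Differentiating it along $S$ shows that $\|S_t\|\le e^{-\gamma t}$ for some $\gamma>0$. Since $W^{1,2}\subset L^\infty$, Assumption \ref{ass-main} holds with $H_k=H$. Assumption \ref{ass-diss} holds with $K$ a multiple of the compact map $(u,v)\mapsto u\in L^2$.

\begin{theorem}
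For every $h_0\in H$ and $T>0$, every finite dimensional projection of the solution of \eqref{SG} at time $T$ has a density. The equation has exactly one invariant probability measure.
\end{theorem}

\begin{proof}
By Theorems \ref{thm-density} and \ref{thm-ergodic}, it suffices to verify the bracket condition everywhere and to show that zero is accessible.

\emph{Step 1: the brackets.} For $g\in\{1,\sin,\cos\}$ and smooth $\psi$ put $V_{g,\psi}(u,v)=(0,g(u)\psi)$. By Example \ref{ex-scales}(2) this field is $A$-differentiable, and
\begin{equation}\label{SG-brackets}
\begin{aligned}
{[V_0,V_{g,\psi}]}&=\big(-g(u)\psi,\ g'(u)v\psi+\nu g(u)\psi\big),\\
[\sigma_1,[V_0,V_{g,\psi}]]&=V_{g',\chi\psi}.
\end{aligned}
\end{equation}
Since $\sigma_1=V_{1,\chi}$, the constant field $(\chi,0)$ lies in $\cV$. Its value belongs to $\cD(A)$, and
$$
[V_0,(\chi,0)]=V_{1,\chi-\chi''}+\lambda V_{\cos,\chi}.
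$$
Repeated use of the second identity in \eqref{SG-brackets} shows that $\cV$ contains $V_{\sin,\chi^{2k}}$ and $V_{\cos,\chi^{2k+1}}$ for all $k\ge1$.

Polynomials in $\chi^2$ are dense in $W^{1,2}$. Indeed, they include the constants, and their derivatives are dense in $L^2$ by the Stone--Weierstrass theorem, because $\chi^2$ is injective and $\chi\chi'\ne0$ almost everywhere. The space $W^{1,2}$ is a Banach algebra in which $\chi$ is invertible, and $\sin^2u+\cos^2u=1$. So for every $u\in W^{1,2}$ the functions $\sin(u)\chi^{2k}$ and $\cos(u)\chi^{2k+1}$, $k\ge1$, span a dense subspace of $W^{1,2}$, and hence of $L^2$. The closure of $\cV(u,v)$ therefore contains $\{0\}\times L^2$. By the first identity in \eqref{SG-brackets} it is all of $H$.

\emph{Step 2: accessibility.} Since $\sigma_1\in\cD(A)$, the process $r-\sigma_1W$ solves a deterministic Lipschitz equation with parameter $W$. Thus $r_t$ depends continuously on $W\in C[0,t]$. As Wiener measure has full support, it suffices to steer any $h$ close to zero by a smooth path starting at zero.

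We use fast oscillations, a device familiar from \cite{AS}. Let $\varphi$ be smooth and $1$-periodic, with mean zero, with $\varphi(0)=\varphi'(0)=0$, and with finitely many critical points per period. For $t,n\in\mathbb N$ and $\rho>0$ put $c(s)=\rho\varphi(ns)$, and replace $W$ by $\dot c+\nu c$. Then $y=u-c\chi$ has the same Cauchy data as $u$ at times $0$ and $t$, and it solves
$$
y_{ss}+\nu y_s-y_{xx}+y=f_n,\qquad f_n=c(\chi''-\chi)-\lambda\sin(y+c\chi).
$$
Fix $\rho$ and $t$. The $f_n$ are uniformly bounded, so $(y,y_s)$ is bounded in $C([0,t];H)$. By the Arzel\`a--Ascoli theorem, $y$ converges uniformly to some $\bar y$ along a subsequence $n\to\infty$. Along this subsequence $f_n$ converges weakly in $L^2((0,t)\times(0,1))$ to $-\lambda\operatorname{Im}(e^{i\bar y}m_\rho)$, where
$$
m_\rho(x)=\int_0^1e^{i\rho\chi(x)\varphi(s)}ds .
$$
The values $f_n(s)$ are bounded in $W^{1,2}$, so they lie in a compact subset of $L^2$. The integrals $\int_0^tS_{t-s}(0,f_n(s))\,ds$ therefore lie in a compact subset of $H$, and they converge in norm. The limit of the states at time $t$ has norm at most
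$$
e^{-\gamma t}\|h\|+C\|m_\rho\|_\infty ,
$$
with $C$ independent of $t$ and $\rho$. The image of Lebesgue measure under $\varphi$ has a density, and $\chi\ge1$. By the Riemann--Lebesgue lemma, $\|m_\rho\|_\infty\to0$ as $\rho\to\infty$. Taking $t$ and $\rho$ large completes the proof.
\end{proof}

\begin{remark}
Step 1 is unaffected if we add to \eqref{SG} multiplicative terms $g_j(u)\dot W^j$, with $g_j$ smooth and bounded together with all derivatives, because their Stratonovich corrections vanish. Theorems \ref{thm-density} and \ref{thm-ergodic} then still give densities and finitely many ergodic measures. We have not addressed rates of convergence to equilibrium.
\end{remark}

\end{document}
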